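\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\0}{\vec{0}}
\newcommand{\Stwo}{\boldsymbol{\Sigma}^1_2}
\DeclareMathOperator{\sur}{sur}

\begin{document}

\title{Conjugacy of Markov Shifts Over Infinite Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37B10, 03E15, 46L55}
\keywords{Symbolic dynamics, infinite alphabets, countable state Markov shifts, conjugacy, better-quasi-orders, shifts of finite type}

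\begin{abstract}
We study topological conjugacy of Markov shifts over countably infinite alphabets. For irreducible two-sided shifts in which some vertex lies on infinitely many closed paths of one length, we prove that the numbers of periodic orbits are a complete invariant. This class contains every irreducible shift over an infinite alphabet with big images and preimages. For one-sided shifts, we prove that the set of mixing Markov shifts conjugate to the full shift is $\Stwo$-complete. Hence Williams' classification has no analogue, and there is no Borel classification by separable $C^*$-algebras. We also show that every shift of finite type in the sense of Ott, Tomforde, and Willis is conjugate to an edge shift, which disproves a conjecture of theirs.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A Markov shift is the space of infinite walks on a directed graph, together with the map that advances each walk by one step. The walks may be indexed by $\N$ or by $\Z$, and in either case the basic problem is to determine when two graphs give topologically conjugate systems.

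For finite graphs the one-sided problem is the easy one. Williams \cite{Wil} showed that merging vertices with identical columns, for as long as this is possible, leads to a graph that is a complete invariant. The two-sided problem is far more delicate. The numbers of periodic orbits do not determine the conjugacy class, and Kim and Roush \cite{KR} proved that the much finer invariant of shift equivalence does not determine it either.

When the graph is countably infinite the space of walks need not be locally compact, and a conjugacy may read an unbounded number of input symbols to produce one output symbol. The classical arguments then break down. Ott, Tomforde, and Willis \cite{OTW} responded to this by compactifying the one-sided shift with finite sequences. They identified several analogues of the shifts of finite type, and proved that conjugacy of their edge shifts implies isomorphism of graph $C^*$-algebras. This leaves the question of how serious the original difficulty is: can the noncompact shifts themselves be classified?

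We show that over an infinite alphabet the two problems exchange roles. Call a graph \emph{loop-infinite} if some vertex lies on infinitely many closed paths of the same length. Our first main result (Theorem~\ref{two-sided-thm}) is that \emph{two strongly connected loop-infinite graphs have conjugate two-sided shifts if and only if they have the same number of periodic orbits of each period}. This covers all irreducible shifts over an infinite alphabet with big images and preimages, which are the standard setting for Gibbs measures \cite{MU,Sar}, and all strongly connected graphs with finitely many vertices and infinitely many edges. It also determines exactly which irreducible Markov shifts are conjugate to the full shift $\N^\Z$.

Our second main result (Theorem~\ref{complete-thm}) is that \emph{the set of strongly connected aperiodic graphs whose one-sided shift is conjugate to $\N^\N$ is $\Stwo$-complete}. In other words, no criterion for conjugacy to the one-sided full shift has lower projective complexity than the definition. This rules out a classification by matrix moves, and it rules out Borel complete invariants taking values in countable structures or separable $C^*$-algebras. Conjugacy of the compact edge shifts of \cite{OTW} is an analytic relation, so the compactification removes a real obstruction to classification. The graphs used in our proof all have two-sided shifts conjugate to $\N^\Z$.

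The idea behind the first result is that an infinite set of parallel edges is a Hilbert hotel, which can absorb a further edge. We prove that in a loop-infinite graph of period one, all sufficiently long edges can be absorbed at once, wherever they are placed. The main obstacle is that a new edge may be a shortcut to a remote part of the graph, and a walk that takes it may stay ahead of every old walk forever. We handle such walks by unfolding them into a tree. A marker construction then makes all edges long, except those on short periodic orbits. A one-sided code cannot see the past, and on strictly increasing sequences the Galvin--Prikry theorem forbids markers. We exploit this by encoding the failure of Nash-Williams' ``better'' property as conjugacy to the full shift.

Several of our tools have well-known sources. Graphs whose edges have lengths are the polynomial and power series presentations of \cite{BW}, and our markers are adapted from Krieger \cite{Kri}. That infinite emitters can destroy classical invariants was seen for graph algebras by S{\o}rensen \cite{Sor}. The complexity in the second result comes from a theorem of Marcone \cite{Mar94,Mar95}, which Pequignot \cite{Peq} applied to homomorphisms of the shift graph; Todor\v{c}evi\'c and Vidny\'anszky \cite{TV} proved a related completeness theorem for Borel chromatic numbers. The new step here is to turn a homomorphism into a conjugacy with the full shift. It is modeled on two ideas from infinite-dimensional topology, namely negligible sets and Klee's trick of straightening the graph of a map (see \cite{BP}). For finite alphabets, by contrast, Salo \cite{Sal} showed that deleting the periodic points of a transitive two-sided shift of finite type creates no new conjugacies.

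Earlier work on countable state Markov shifts has mostly concerned other equivalence relations or the locally compact case. Wagoner \cite{Wag} studied uniformly continuous conjugacies, and D.~Fiebig \cite{Fie} studied factor maps between locally compact shifts. Boyle, Buzzi, and G\'omez classified the strongly positive recurrent shifts up to almost isomorphism \cite{BBG06} and up to Borel isomorphism \cite{BBG14}, the latter building on Hochman's classification of mixing shifts modulo universally null sets \cite{Hoc}. These classifications do not produce homeomorphisms. Of the two conjectures in \cite{OTW}, Gon\c{c}alves and Royer proved the one on $M$-step shifts \cite{GR1}. The other asserts that some shift of finite type is not conjugate to an edge shift, and they proved it for a restricted class of conjugacies \cite{GR2}. We show that without this restriction it is false.

The sections are arranged as follows. Section~\ref{prelim-sec} contains definitions. In Section~\ref{edges-sec} we prove that long edges can be added without changing a two-sided shift, and in Section~\ref{two-sided-sec} we deduce the classification. In Section~\ref{negligible-sec} we show that certain sets can be deleted from $\N^\N$ without changing its conjugacy class, and in Section~\ref{one-sided-sec} we use this to prove the completeness theorem. In Section~\ref{SFT-sec} we treat the compact shifts of finite type.

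\medskip

\noindent\textbf{Notation and Terminology:} We write $\N=\{1,2,\ldots\}$ and $\N_0=\N\cup\{0\}$. All alphabets and graphs are countable. Alphabets are discrete, sequence spaces have the product topology except in Section~\ref{SFT-sec}, and $\sigma$ is the left shift. For descriptive set theory we follow \cite{Kec}.

\section{Markov Shifts and Weighted Graphs}\label{prelim-sec}

In this section we define the shifts to be classified and the presentations of them that we use.

\begin{definition}
Let $E=(E^0,E^1,r,s)$ be a directed graph. Its \emph{one-sided Markov shift} $E^\infty$ and its \emph{two-sided Markov shift} $\Sigma_E$ consist of the sequences of edges $(x_i)$, indexed by $\N$ and $\Z$ respectively, with $r(x_i)=s(x_{i+1})$ for all $i$. A \emph{conjugacy} is a homeomorphism commuting with $\sigma$, and $\cong$ denotes conjugacy. We write $q_n(E)\in\N_0\cup\{\infty\}$ for the number of orbits of least period $n$ in $\Sigma_E$. The \emph{period} of a strongly connected graph is the greatest common divisor of the lengths of its closed paths, and the graph is \emph{aperiodic} if this is $1$.
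\end{definition}

\begin{remark}
A map between such spaces is continuous when each output coordinate is determined by finitely many input coordinates, whose number may depend on the point. Without compactness the inverse of a continuous bijection need not be continuous, so we check both directions.
\end{remark}

\begin{definition}
A graph is \emph{loop-infinite} if for some vertex $v$ and some $n\in\N$ there are infinitely many paths of length $n$ from $v$ to $v$.
\end{definition}

\begin{example}
Let $E$ be strongly connected. If $E^0$ is finite and $E^1$ is infinite, then $E$ is loop-infinite. Suppose instead that $E^0$ is infinite and $E$ has \emph{big images and preimages}: there is a finite set $W\subseteq E^0$ such that every vertex receives an edge from $W$ and emits an edge to $W$. Then two vertices of $W$ are joined by infinitely many paths of length $2$, so again $E$ is loop-infinite.
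\end{example}

\begin{definition}
A \emph{weighted graph} is a graph $G$ with a length function $\ell:G^1\to\N$, extended additively to paths. Its shift $\Sigma_G$ is the two-sided Markov shift of the graph obtained by subdividing each edge $e$ into $\ell(e)$ edges. Thus a point of $\Sigma_G$ is a bi-infinite path in $G$ in which $e$ takes $\ell(e)$ units of time, and each coordinate records the current edge and the position along it. We write $G\sim H$ if $\Sigma_G\cong\Sigma_H$, and define $q_n(G)$ as before. An ordinary graph is a weighted graph with $\ell=1$.

The least length of a path from $u$ to $w$ is written $d_G(u,w)$, and a path of this length is a \emph{geodesic}; vertices are paths of length zero. Two paths are \emph{parallel} if they have the same source, range, and length. A \emph{bundle} is an infinite set of parallel edges. A vertex $v$ is an \emph{$L$-hub} if there is a bundle of loops at $v$ of each length $k\geq L$.
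\end{definition}

We write $G+N$ for the result of adding a countable set $N$ of new edges to $G$. If each new edge is parallel to a bundle of $G$, then $G+N$ is isomorphic to $G$ by an isomorphism fixing the vertices. We use this without comment.

\section{Adding Edges to a Weighted Graph}\label{edges-sec}

The goal of this section is to show that, in the presence of an $L$-hub, edges of length at least $2L$ have no effect on the two-sided shift.

\subsection{Substitutions and Hubs}

\begin{lemma}\label{subst-lem}
Let $H=G+N$, and let $\W$ be a set of paths of positive length in $H$ with the following properties.
\begin{itemize}
\item[(i)] Distinct occurrences of members of $\W$ in a point of $\Sigma_H$ never overlap.
\item[(ii)] Each occurrence of an edge of $N$ in a point of $\Sigma_H$ lies in an occurrence of a member of $\W$.
\item[(iii)] Each member of $\W$ is parallel to infinitely many members of $\W$ that are paths in $G$.
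\item[(iv)] At each point of $\Sigma_H$, finitely many coordinates decide whether time $0$ lies in an occurrence of a member of $\W$.
\end{itemize}
Then $G\sim H$.
\end{lemma}

\begin{proof}
Let $\W_G$ be the set of members of $\W$ that are paths in $G$. By (iii) there is a bijection $\beta:\W\to\W_G$ with $\beta(w)$ parallel to $w$. Given a point of $\Sigma_H$, replace every occurrence of every $w\in\W$ by $\beta(w)$. This is well defined by (i), it commutes with $\sigma$, and the result lies in $\Sigma_G$ by (ii).

The inserted paths are the only occurrences of members of $\W$ in the new point. Indeed, any other occurrence would be disjoint from them by (i), so it would have been present in the old point and would have been replaced. The same reasoning applies to $\beta^{-1}$, which therefore defines the inverse map. Both maps are continuous by (iv), since a coordinate is either unchanged or determined by the occurrence that contains it.
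\end{proof}

\begin{definition}
A family of paths is \emph{left proper} if for each edge $g$ the length $\ell(\alpha)$ is bounded over all members of the form $\alpha g\beta$. It is \emph{right proper} if the same holds for $\ell(\beta)$.
\end{definition}

Geodesics from a fixed vertex are left proper, and geodesics to a fixed vertex are right proper. A finite family has both properties, as does a family of pairwise edge-disjoint paths.

\begin{lemma}\label{extend-lem}
Suppose that each $n\in N$ is parallel to a path $e_n\gamma_n$ in $G$, where $e_n$ belongs to a bundle and $\{\gamma_n\}$ is left proper. Then $G\sim G+N$. The same is true for paths $\gamma_ne_n$ with $\{\gamma_n\}$ right proper.
\end{lemma}

\begin{proof}
After enlarging the bundles, we may assume that $G$ has distinct edges $e_{n,j}$, for $n\in N$ and $j\in\N$, such that $e_{n,j}$ is parallel to $e_n$ and lies on no $\gamma_m$. We apply Lemma~\ref{subst-lem} to $\W=N\cup\{e_{n,j}\gamma_n\}$. The first edge of a member determines that member and appears in no other position of any member, which gives (i). Conditions (ii) and (iii) are clear.

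For (iv), let $g$ be the edge at time $0$. By left properness, an occurrence containing $g$ begins either with $g$ or with an edge that ends within a bounded time before $g$, the bound depending only on $g$. This leaves finitely many possible first edges, and each names a single finite path to be tested. The second assertion follows by reversing all edges.
\end{proof}

\begin{proposition}\label{hub-prop}
If $E$ is strongly connected, aperiodic, and loop-infinite, then $E\sim G$ for a strongly connected weighted graph $G$ that has an $L$-hub for some $L$.
\end{proposition}

\begin{proof}
Choose an infinite family of parallel paths in $E$ of the least possible length. Each edge $g$ lies on only finitely many of them. Otherwise infinitely many would contain $g$ in the same position, and their parts before $g$ or their parts after $g$ would form a shorter infinite family. So we may assume that the paths are pairwise edge-disjoint. Only finitely many of them repeat an edge, since shortening $\alpha g\beta g\delta$ to $\alpha g\delta$ would otherwise produce a shorter infinite family. Discard these, and let $N$ be a new bundle parallel to the remaining paths. Lemma~\ref{subst-lem}, applied to these paths together with $N$, gives $E\sim E+N$.

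Fix $e\in N$ and put $v=s(e)$. By aperiodicity there is an $L$ such that for each $k$ with $L\leq k<2L$ some closed path of length $k$ begins with $e$. By Lemma~\ref{extend-lem} we may add a bundle of loops at $v$ of each of these lengths. Every $k\geq 2L$ is the length of a concatenation of such loops, and we can choose one concatenation for each $k$ so that they are pairwise edge-disjoint. A second use of Lemma~\ref{extend-lem} makes $v$ an $L$-hub.
\end{proof}

\subsection{Attaching Trees}\label{tree-subsec}

In this subsection $G$ is a strongly connected weighted graph with an $L$-hub $v$, and $d=d_G$. We also assume that there are a vertex $v'\neq v$ and an integer $M\geq 2L+2d(v,v')$ such that $G$ has bundles of every length $k\geq M$ from $v$ to $v'$ and from $v'$ to $v'$.

\begin{definition}
A \emph{tree at $v$} is a countable weighted tree $T$ with root $v$, whose other vertices are not in $G$, and whose edges point away from the root and have length at least $M$. For $\tau\in T^0$ let $|\tau|$ be the length of the path in $T$ from $v$ to $\tau$. An \emph{exit} is a new edge $f$ from a vertex $\tau\in T^0$, possibly the root, to a vertex $w\in G^0$. Its \emph{surplus} is
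$$\sur(f):=|\tau|+\ell(f)-d(v,w),$$
and $f$ is \emph{admissible} if $\sur(f)\geq\max\{L,|\tau|/2\}$.
\end{definition}

\begin{lemma}\label{tree-lem}
Let $T$ be a tree at $v$, and let $F$ be a countable set of admissible exits such that $G+T+F$ is strongly connected. Then $G+T+F\sim G$.
\end{lemma}

\begin{proof}
Let $F_{\max}$ consist of one bundle of exits for each admissible choice of source, range, and length. We show that $G+T+F\sim G+T+F_{\max}$ for every $F$ as in the statement, and then that $G+T+F_0\sim G$ for one such set $F_0$.

\smallskip
\noindent\textsc{Step 1.} For $\tau\in T^0$ put $c(\tau)=d_{G+T+F}(\tau,v)+L$. Following a geodesic to $v$ by a loop at $v$, we may use Lemma~\ref{extend-lem} to add bundles from $\tau$ to $v$ of all lengths at least $c(\tau)$, for all $\tau$ at once. Following these by geodesics of $G$ from $v$, we may then add bundles from $\tau$ to $w$ of all lengths at least $c(\tau)+d(v,w)$, for all $\tau\in T^0$ and $w\in G^0$. Call the added edges \emph{standard exits}. They have surplus at least $|\tau|+L$, so they are admissible.

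Now add $F_{\max}$ as a set of new edges. The resulting graph is isomorphic to $G+T+F_{\max}$, so it remains to show that this last addition preserves the shift. Let $f\in F_{\max}$ go from $\tau$ to $w$. Let $\tau'$ be the last vertex on the tree path from $v$ to $\tau$ with
$$|\tau'|+c(\tau')\leq\sur(f).$$
Such a vertex exists, because $|v|+c(v)=L$. Let $\alpha_f$ be the tree path from $\tau'$ to $\tau$. Then
$$\ell(\alpha_ff)=\sur(f)+d(v,w)-|\tau'|\geq c(\tau')+d(v,w),$$
so $\alpha_ff$ is parallel to a bundle of standard exits.

Let $\W$ consist of the paths $\alpha_ff$ and the standard exits. We have just checked condition (iii) of Lemma~\ref{subst-lem}. The last edge of a member determines that member and appears in no other position of any member, which gives (i). Each vertex of $T$ other than $v$ receives only one edge, so every occurrence of $f$ is preceded by $\alpha_f$, which gives (ii). Condition (iv) needs an argument only when the edge $g$ at time $0$ belongs to $T$. Put $\rho=r(g)$. If $g$ lies on $\alpha_f$, then the choice of $\tau'$ gives
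$$|\rho|+c(\rho)>\sur(f)\geq |s(f)|/2.$$
Thus $f$ begins within time $2(|\rho|+c(\rho))$ after $g$, and (iv) follows.

\smallskip
\noindent\textsc{Step 2.} For each $g\in T^1$ add to $G$ an edge $\hat g$ of length $\ell(g)$, going from $v$ to $v'$ if $s(g)=v$, and from $v'$ to $v'$ otherwise. Call the result $G^+$, and let $G'$ be the graph obtained by adding only those $\hat g$ that are loops. Both are isomorphic to $G$.

For each $\tau\in T^0\setminus\{v\}$, and each edge $e$ of $G^+$ with source $v'$ that is not of the form $\hat g$ with $s(g)=\tau$, let $F_0$ contain an exit $(\tau,e)$ of length $\ell(e)$ from $\tau$ to $r(e)$. Its surplus is at least $|\tau|-d(v,v')\geq |\tau|/2+L$, because $|\tau|\geq M$. So these exits are admissible, and $G'+T+F_0$ is strongly connected.

Map $G'+T+F_0$ onto $G^+$ by fixing $G'$ and sending $\tau\mapsto v'$ for $\tau\neq v$, $g\mapsto\hat g$, and $(\tau,e)\mapsto e$. This map preserves lengths and is bijective on the edges leaving each vertex. A bi-infinite path in $G^+$ has exactly one lift. Namely, at a visit to $v'$ the lift is at $\tau$ if the preceding edges are $\hat g_1\ldots\hat g_k$, where $g_1\ldots g_k$ is the tree path from $v$ to $\tau$, and it is at $v'$ if there is no such $\tau\neq v$. The last edge $\hat g_k$ names the only candidate for $\tau$, so the lift depends continuously on the path. Hence $G'+T+F_0\sim G^+$, that is, $G+T+F_0\sim G$.
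\end{proof}

\subsection{Long Edges}

\begin{proposition}\label{at-hub-prop}
Let $G$ be a strongly connected weighted graph with an $L$-hub $v$. If every edge of $N$ has source $v$ and length at least $L$, then $G\sim G+N$. The same holds with ``range'' in place of ``source''.
\end{proposition}

\begin{proof}
By symmetry we treat the first assertion. It is trivial if $v$ is the only vertex, so choose $v'\neq v$ and paths in $G$ from $v$ to $v'$ and back. By Lemma~\ref{extend-lem} we may add, to both $G$ and $G+N$, bundles of all large lengths from $v$ to $v'$, and then from $v'$ to $v'$. Thus we may assume the hypotheses of Section~\ref{tree-subsec}.

A \emph{checkpoint} is a path $\pi=ne_1\ldots e_k$, with $k\geq0$, $n\in N$, $e_i\in G^1$, and $s(e_i)\neq v$, such that either $r(\pi)=v$ or $M$ divides $k+1$. Call it \emph{resolved} if
$$\ell(\pi)\geq 2d(v,r(\pi))+L.$$
Every checkpoint that ends at $v$ is resolved. Consider only those checkpoints of which no proper initial segment is a resolved checkpoint. The \emph{parent} of such a $\pi$ is the longest checkpoint that is a proper initial segment of $\pi$, or $v$ if there is none. The part of $\pi$ after its parent is its \emph{last piece}, and has at most $M$ edges.

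If $\pi$ is unresolved, make it a vertex of a tree $T$, with an edge from its parent. If $\pi$ is resolved, let $F$ contain an exit from its parent to $r(\pi)$. In both cases the new edge has the length of the last piece. Tree edges come from pieces with exactly $M$ edges, so they have length at least $M$. The exit coming from $\pi$ has surplus
$$\ell(\pi)-d(v,r(\pi))\geq(\ell(\pi)+L)/2,$$
so it is admissible. Since every path can be continued to $v$, the graph $G+T+F$ is strongly connected. By Lemma~\ref{tree-lem} it suffices to show that $G+T+F\sim G+N$.

Replacing each tree edge and each exit by the corresponding piece gives a continuous shift-commuting map $\Sigma_{G+T+F}\to\Sigma_{G+N}$. To invert it, start at each occurrence of an edge of $N$ and cut the path into pieces at successive checkpoints, stopping at the first resolved one if there is one. The process stops no later than the next visit to $v$, so different occurrences do not interfere. This gives the unique preimage.

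Finally, suppose the edge at time $0$ lies in a piece. That piece begins fewer than $M$ edges earlier. It begins either with an edge of $N$, or at the range $u$ of an unresolved checkpoint, whose length is less than $2d(v,u)+L$. So finitely many coordinates decide whether time $0$ lies in a piece, and if so they identify its checkpoint. Hence the inverse is continuous.
\end{proof}

\begin{theorem}\label{long-thm}
Let $G$ be a strongly connected weighted graph with an $L$-hub. If every edge of $N$ has length at least $2L$, then $G\sim G+N$.
\end{theorem}

\begin{proof}
Let $N'$ consist of bundles of all lengths at least $L$ from the hub to every vertex and from every vertex to the hub. By Proposition~\ref{at-hub-prop} we have $G\sim G+N'$ and $G+N\sim G+N+N'$. Each edge of $N$ is parallel to a path $ef$ with $e,f\in N'$, and a family of single edges is left proper. So $G+N'\sim G+N'+N$ by Lemma~\ref{extend-lem}.
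\end{proof}

\section{Classification of Two-Sided Markov Shifts}\label{two-sided-sec}

We now find a presentation in which every short edge is a loop at the hub or lies on a short periodic orbit. The first step is to move the hub away from the rest of the graph.

\begin{lemma}\label{far-lem}
Let $G$ be a strongly connected weighted graph with an $L$-hub $v$, and let $D\geq2L$. Form $G^*$ by adding a new vertex $v^*$, a bundle of loops at $v^*$ of each length $k\geq L$, and one edge of length $D$ in each direction between $v$ and $v^*$. Then $G\sim G^*$.
\end{lemma}

\begin{proof}
Choose a set $\Lambda$ of loops at $v$ of length at least $L$ that contains infinitely many, and omits infinitely many, of each such length. Recode a bi-infinite path as follows. Rename as $v^*$ each visit to $v$ that lies between two edges of $\Lambda$, and fuse into one edge each pair $\lambda e$ with $\lambda\in\Lambda$ and $e\notin\Lambda$. This is a conjugacy onto the shift of the graph $G_1$ with the following edges: the edges of $G$ outside $\Lambda$; an edge from $v$ to $v^*$ and a loop at $v^*$ for each $\lambda\in\Lambda$; and edges from $v$ and from $v^*$ to $r(e)$ for each such pair $\lambda e$.

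The graph $G_1$ contains a copy of $G^*$, and all its other edges have length at least $L$ and source $v$ or $v^*$. Both vertices are $L$-hubs of $G^*$, so $G_1\sim G^*$ by two applications of Proposition~\ref{at-hub-prop}.
\end{proof}

\begin{definition}
Let $L\in\N$ and $q_1,\ldots,q_{2L-1}\in\N_0\cup\{\infty\}$. The \emph{standard graph} $S(L;q_1,\ldots,q_{2L-1})$ is constructed as follows. Take the disjoint union of one vertex carrying a bundle of loops of each length $k\geq L$, of $q_n$ cycles made of $n$ edges of length one for each $n<2L$, and of countably infinitely many further vertices. Then add a bundle of each length $k\geq 2L$ from every vertex to every vertex.
\end{definition}

\begin{proposition}\label{normal-prop}
If $G$ is a strongly connected weighted graph with an $L$-hub, then $G\sim S(L;q_1(G),\ldots,q_{2L-1}(G))$.
\end{proposition}

\begin{proof}
Put $K=2L$, and let $G^*$ be as in Lemma~\ref{far-lem} with $D=4K$. For $x\in\Sigma_{G^*}$, let $\bar x_i=x_i$ if $x_i$ is part of an edge of $G$, and let $\bar x_i$ be a blank symbol otherwise. We use the following consequence of the Fine--Wilf theorem \cite{FW}: if two words with periods less than $K$ overlap in at least $2K$ letters, then their union has both periods.

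\smallskip
\noindent\textsc{Step 1: Markers.} Put $w_i=\bar x_{i-K}\ldots\bar x_{i+K}$, and call $i$ \emph{eligible} if $w_i$ has no period less than $K$. If $i$ is eligible and $0<|i-j|<K$, then $w_i\neq w_j$. Fix an enumeration of the words of length $2K+1$, and define $m\in\{0,1\}^\Z$ by the rule
\begin{equation}\label{marker-eq}
\begin{split}
m_i=1\iff{}&\text{$i$ is eligible, and $m_j=0$ for all $j$ such that}\\
&\text{$|i-j|<K$ and $w_j$ precedes $w_i$.}
\end{split}
\end{equation}
By induction on the place of $w_i$ in the enumeration, this rule has a unique solution, and $m_i$ depends continuously on $x$. Call $i$ a \emph{marker} if $m_i=1$. Distinct markers are at least $K$ apart, and every eligible $i$ is at distance less than $K$ from a marker.

\smallskip
\noindent\textsc{Step 2: A graph that records the markers.} The \emph{state} of $x$ at time $i$ is
$$\xi_i=\bigl(s(x_i),\ \bar x_{i-2K}\ldots\bar x_{i+2K},\ m_{i-2K}\ldots m_{i+2K}\bigr).$$
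Let $E'$ be the graph whose vertices are the states that occur, and whose edges are the triples $(\xi_i,x_i,\xi_{i+1})$ that occur. A bi-infinite path in $E'$ determines a point $x\in\Sigma_{G^*}$ and a sequence $m$. This sequence satisfies \eqref{marker-eq}, because the rule at $i$ can be read from $\xi_i$. By uniqueness it is the marker sequence of $x$, so $E'\sim G^*$. Each state is forced by some finite path of $G^*$, and therefore $E'$ is strongly connected.

Since $D=4K$, there is exactly one state over $v^*$ and exactly one over each interior vertex of a loop at $v^*$. These states see only blanks and no markers. We keep the name $v^*$ for the state over $v^*$.

\smallskip
\noindent\textsc{Step 3: Passing to first returns.} Let $V$ consist of $v^*$, the \emph{marker states} (those with $m_i=1$), and the \emph{periodic states} (those of the points of $\Sigma_G$ with period less than $K$). Periodic states see no blanks and no markers. Distinct points with period less than $K$ have distinct states at time $0$, so the periodic states form disjoint cycles, with $q_n(G)$ cycles of length $n$ for each $n<K$. There are infinitely many marker states, since the middle of every sufficiently long loop at the hub of $G$ is eligible and has a marker near it.

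Every bi-infinite path in $E'$ visits $V$ infinitely often in both directions. To see this, suppose that a half-line contains no marker. Then a smaller half-line contains no eligible time, so on it $\bar x$ has a period less than $K$. Maximal runs of blanks have length greater than $K$, so this half-line is either entirely blank or free of blanks. In the first case it visits $v^*$ infinitely often, and in the second its states are eventually periodic states.

Let $H$ be the weighted graph on $V$ whose edges are the paths of $E'$ of positive length that begin and end in $V$ and do not otherwise meet $V$. By the last paragraph $H\sim E'$. Moreover $H$ is strongly connected and $v^*$ is an $L$-hub.

Consider an edge of $H$ of length less than $K$, running from time $i$ to time $j$. Each of the two states sees the other time, and $i$ and $j$ are not both markers. Hence the states are both $v^*$ or both periodic. In the first case the edge is one of the loops at $v^*$ in $G^*$. In the second the two windows overlap in at least $2K$ letters, so they lie in a single periodic point. Then $\xi_{i+1}$ is periodic, so $j=i+1$ and the edge lies on one of the cycles.

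Adding bundles of all lengths $k\geq2L$ between all vertices therefore turns $H$ into the standard graph. By Theorem~\ref{long-thm} this does not change the shift.
\end{proof}

\begin{theorem}\label{two-sided-thm}
Let $E$ and $F$ be strongly connected loop-infinite graphs. Then
$$\Sigma_E\cong\Sigma_F\quad\text{if and only if}\quad q_n(E)=q_n(F)\text{ for all }n\in\N.$$
A sequence $(q_n)$ in $\N_0\cup\{\infty\}$ arises from such a graph if and only if there is a $p\in\N$ such that $q_n=0$ when $p\nmid n$, and $q_n=\infty$ for all large multiples $n$ of $p$.
\end{theorem}

\begin{proof}
The numbers $q_n$ are conjugacy invariants. Suppose that they agree. Then $E$ and $F$ have the same period $p=\gcd\{n:q_n>0\}$. If $p=1$, apply Proposition~\ref{hub-prop} to both graphs. An $L$-hub is also an $(L+1)$-hub, so we may use the same $L$ for both, and Proposition~\ref{normal-prop} gives the same standard graph.

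For general $p$, let $E_p$ be the graph whose vertices form one cyclic class of $E$ and whose edges are the paths of length $p$ between them. It is strongly connected, aperiodic, and loop-infinite, and $q_n(E_p)=q_{pn}(E)$. So $\Sigma_{E_p}\cong\Sigma_{F_p}$. Since $\Sigma_E$ and $\Sigma_F$ are the towers of constant height $p$ over these shifts, they are conjugate.

The same reduction lets us take $p=1$ in the second assertion. An $L$-hub forces $q_n=\infty$ for $n\geq L$. Conversely, if $q_n=\infty$ for $n\geq L$, then subdividing $S(L;q_1,\ldots,q_{2L-1})$ gives a graph that realizes $(q_n)$.
\end{proof}

\begin{corollary}\label{full-cor}
Let $E$ be any strongly connected graph. Then $\Sigma_E\cong\N^\Z$ if and only if $E$ is loop-infinite and $q_n(E)=\infty$ for all $n$.
\end{corollary}

\begin{proof}
Only the necessity of the first condition remains to be shown. A conjugacy $\N^\Z\to\Sigma_E$ maps some cylinder into a set $\{x:x_0=e\}$, and every cylinder of $\N^\Z$ contains infinitely many points with a common period.
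\end{proof}

We also obtain a version of Krieger's embedding theorem with no entropy condition.

\begin{corollary}
Let $E$ be strongly connected, aperiodic, and loop-infinite, and let $F$ be any graph. Then $\Sigma_F$ is conjugate to a closed subsystem of $\Sigma_E$ if and only if $q_n(F)\leq q_n(E)$ for all $n$.
\end{corollary}

\begin{proof}
Necessity is clear. For sufficiency we may assume that $F$ is nonempty. Choose $L$ with $q_n(E)=\infty$ for $n\geq L$. Add disjoint cycles to $F$ until it has $q_n(E)$ orbits of each period $n<L$, and then add bundles of all lengths $k\geq L$ between all vertices. The resulting shift contains $\Sigma_F$ as a closed subset, and it is conjugate to $\Sigma_E$ by Theorem~\ref{two-sided-thm}.
\end{proof}

\begin{remark}
Loop-infinite graphs have infinite entropy, and we make no claim about shifts of finite entropy. The hypothesis cannot simply be dropped. Joining infinitely many cycles of each length along a two-way ray gives a strongly connected, locally finite graph with every $q_n$ infinite, and by Corollary~\ref{full-cor} its shift is not conjugate to $\N^\Z$.
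\end{remark}

\section{Negligible Subsets of the One-Sided Full Shift}\label{negligible-sec}

We turn to one-sided shifts. The next theorem gives two ways of deleting points from the full shift that preserve its conjugacy class, provided that infinitely many letters are left untouched.

\begin{theorem}\label{negligible-thm}
Let $\A$ be an alphabet, and let $S\subseteq\A$ have infinite complement. Let $\F$ be a set of nonempty words over $S$ of length at most $M$, and let $U\subseteq\A^\N$ be a clopen set containing every $x$ with $x_1\notin S$. Then
$$X=\{x\in\A^\N:\text{$x$ contains no word of $\F$, and $\sigma^n(x)\in U$ infinitely often}\}$$
is conjugate to $\N^\N$.
\end{theorem}

\begin{proof}
We may assume that $S\neq\emptyset$. Identify $\A$ with $S\times\N_0$ so that $s\in S$ becomes $(s,0)$. Write points of $\A^\N$ as pairs $(z,d)$, and regard $z\in S^\N$ also as a point of $\A^\N$.

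Call a site $i$ \emph{active} if $\sigma^{i-1}(z)\notin U$, or if a word of $\F$ begins in $z$ at one of the sites $i,\ldots,i+M$. Call $i$ \emph{blocked} if there is a $j\geq i$ with $z_i\ldots z_j\in\F$ and $d_{i+1}=\cdots=d_j=0$. Blocked sites are active. A point $(z,d)$ contains no word of $\F$ exactly when $d_i\neq0$ at every blocked site. If this holds, then $(z,d)\in X$ exactly when no tail consists of active sites with $d_i=0$.

For $z\in S^\N$ and $a,d\in\N_0^\N$, consider the equations
\begin{equation}\label{code-eq}
d_i=\begin{cases}
a_i&\text{if $i$ is not active,}\\
a_i+1&\text{if $i$ is active, and $i$ is blocked or $a_i\leq a_{i+1}$,}\\
0&\text{if $i$ is active and not blocked, and $a_i=a_{i+1}+1$,}\\
a_i&\text{if $i$ is active and not blocked, and $a_i>a_{i+1}+1$.}
\end{cases}
\end{equation}
When $z$ and all $a_j,d_j$ with $j>i$ are fixed, the $i$th equation is a bijection between the values of $a_i$ and of $d_i$. So if $z$ and one of $a,d$ are given, the first $n$ equations can be solved for the other sequence by working backward from an arbitrary tail.

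Say that an entry of the unknown sequence is \emph{forced} if, for some $n$, it has the same value in all solutions of the first $n$ equations. Those equations are determined by finitely many coordinates of the given data, so a forced entry remains forced, with the same value, for all nearby data. If every entry is forced, then the forced values are the unique solution of \eqref{code-eq}, and they vary continuously with the data.

\smallskip
\noindent\textsc{Claim 1:} Given any $(z,a)$, every $d_i$ is forced.

We use induction on $a_i$. Equation \eqref{code-eq} gives $d_i$ outright unless a word of $\F$ begins in $z$ at $i$ and $a_i>a_{i+1}$. In that case we must decide whether $i$ is blocked. To do so, examine $j=i+1,\ldots,i+M-1$ in turn, stopping at the first nonzero $d_j$. Suppose that the entries strictly between $i$ and $j$ are forced to be zero. If all those sites are active, then $a_i>a_{i+1}>\cdots>a_j$, and $d_j$ is forced by induction. If one of them is not active, then no word of $\F$ begins at $j$, and $d_j$ is given outright. This proves the claim.

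The resulting point $(z,d)$ lies in $X$. Indeed $d_i\geq1$ at blocked sites, and a tail of active sites with $d_i=0$ would make $a$ strictly decreasing forever.

\smallskip
\noindent\textsc{Claim 2:} Given $(z,d)\in X$, every $a_i$ is forced.

It is enough to find a forced entry $a_j$ with $j\geq i$, since we can then work backward. If some $j\geq i$ is not active, then $a_j=d_j$. Otherwise all $j\geq i$ are active, and infinitely many $d_j$ are nonzero. The nonzero values cannot decrease forever, so there are $i\leq j<k$ with $0<d_j\leq d_k$ and $d_{j+1}=\cdots=d_{k-1}=0$. In any solution of the first $k$ equations,
$$a_{j+1}\geq a_k\geq d_k-1\geq d_j-1.$$
So $a_j=d_j-1$ satisfies the $j$th equation, and it is the only value that does. This proves the claim.

\smallskip
Thus $(z,a)\mapsto(z,d)$ is a homeomorphism from $(S\times\N_0)^\N$ onto $X$. It commutes with $\sigma$, because shifting a solution of \eqref{code-eq} gives a solution.
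\end{proof}

\section{The Conjugacy Problem for One-Sided Markov Shifts}\label{one-sided-sec}

In this section we attach a graph to each reflexive relation on $\N$ and determine when its one-sided shift is conjugate to the full shift.

\subsection{Better Relations}

For an infinite set $B\subseteq\N$, let $I_B\subseteq\N^\N$ be the space of strictly increasing sequences in $B$. Note that $\sigma(I_B)\subseteq I_B$.

\begin{definition}
A reflexive relation $R$ on $\N$ is \emph{better} if for every continuous $h:I_\N\to\N$ there is a $y\in I_\N$ with $h(y)\mathrel{R}h(\sigma(y))$. The transitive better relations are Nash-Williams' better-quasi-orders.
\end{definition}

We need three known results.
\begin{itemize}
\item[(F1)] (Galvin and Prikry \cite{GP}.) A Borel map from $I_\N$ to a finite set is constant on $I_B$ for some infinite $B$.
\item[(F2)] (Mathias; see \cite[Theorem~3.5]{Sim}.) A Borel map from $I_\N$ to $\N$ is continuous on $I_B$ for some infinite $B$.
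\item[(F3)] (Marcone \cite{Mar94,Mar95}; see \cite{Peq} for this formulation.) The better relations form a $\boldsymbol{\Pi}^1_2$-complete subset of the space of reflexive relations on $\N$.
\end{itemize}

\begin{definition}
Let $R$ be a reflexive relation on $\N$, let $\A=\N\times\N\times\Z/2\Z$, and order $\N\times\N$ lexicographically. A pair of letters $(n,p,t)(n',p',t')$ is an \emph{$R$-step} if
$$(n,p)<(n',p'),\qquad p\mathrel{R}p',\qquad\text{and}\qquad t=t'.$$
Let $Y_R$ be the set of $x\in\A^\N$ such that $x_ix_{i+1}$ fails to be an $R$-step for infinitely many $i$. Let $E_R$ be the graph with vertex set $\A\times\N_0$ that has one edge from $(a,k)$ to $(b,l)$ if either $ab$ is an $R$-step and $k=l+1$, or $ab$ is not an $R$-step and $k=0$, and has no other edges.
\end{definition}

\begin{lemma}\label{ER-lem}
The graph $E_R$ is strongly connected and aperiodic, $E_R^\infty\cong Y_R$, and $\Sigma_{E_R}\cong\N^\Z$.
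\end{lemma}

\begin{proof}
For $x\in Y_R$ let $k_i$ be the number of consecutive $R$-steps starting at site $i$. This is finite and depends continuously on $x$, and the sequences $(x_i,k_i)_{i\in\N}$ are exactly the vertex sequences of the infinite paths in $E_R$. So $E_R^\infty\cong Y_R$.

Since $R$ is reflexive, $(n,p,t)(n+1,p,t)$ is always an $R$-step, so every vertex leads to a vertex $(b,0)$. The vertex $(b,0)$ has a loop, and it has an edge to $(c,l)$ whenever $b$ and $c$ differ in the third coordinate. Hence $E_R$ is strongly connected and aperiodic. The loops give infinitely many fixed points. For $n\geq2$, fixed $b$, and varying $c$ as above, the words $b^{n-1}c$ give infinitely many orbits of least period $n$ through $(b,0)$. Now apply Corollary~\ref{full-cor}.
\end{proof}

\begin{proposition}\label{better-prop}
For a reflexive relation $R$ on $\N$ the following are equivalent.
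\begin{itemize}
\item[(i)] $R$ is not better.
\item[(ii)] $Y_R$ is conjugate to $\N^\N$.
\item[(iii)] There is an injective Borel map $\N^\N\to Y_R$ that commutes with $\sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)\Rightarrow(ii)$. Let $h:I_\N\to\N$ be a continuous map such that $h(y)\mathrel{R}h(\sigma(y))$ never holds. For $n\in\N^\N$, define $n^\uparrow\in I_\N$ by taking the longest strictly increasing initial segment of $n$ and, if it is finite, continuing it in steps of $1$. The map $n\mapsto n^\uparrow$ is continuous, and $\sigma(n^\uparrow)=\sigma(n)^\uparrow$ when $n_1<n_2$. Put $f_i(n)=h(\sigma^{i-1}(n)^\uparrow)$. Then
\begin{align}
n_i<n_{i+1}&\implies (f_i(n),f_{i+1}(n))\notin R,\label{up-eq}\\
n_i=n_{i+1}=n_{i+2}&\implies f_i(n)=f_{i+1}(n).\label{flat-eq}
\end{align}

Write a point of $\A^\N$ as a triple of sequences $x=(n,p,t)$. Call a site $i$ \emph{critical} if
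$$p_i=f_i(n),\qquad (n_i,p_i)<(n_{i+1},p_{i+1}),\qquad\text{and}\qquad p_i\mathrel{R}p_{i+1}.$$
This condition does not involve $t$. If $i$ and $i+1$ are both critical, then \eqref{up-eq} forces $n_i=n_{i+1}$, and so $f_i(n)<f_{i+1}(n)$. By \eqref{flat-eq}, three consecutive sites are never all critical.

Define $\Psi(n,p,t)=(n,p',t')$ as follows. Let $p'_i$ be the image of $p_i$ under the permutation of $\N$ that interchanges $1$ and $f_i(n)$. Let $t_i'=t_i+t_{i+1}$ if $i$ is critical, and $t'_i=t_i$ otherwise. From $(n,p',t')$ we recover $p$, then the critical sites, and then $t$ by a backward recursion of depth at most two. So $\Psi$ is a conjugacy of $\A^\N$ with itself.

Suppose that $p'_1=1$ and $t'_1=1$. Then $p_1=f_1(n)$. If site $1$ is not critical, one of the first two conditions for an $R$-step fails, and if it is critical then $t_1\neq t_2$. In either case $x_1x_2$ is not an $R$-step. Thus the clopen set
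$$U=\Psi(\{x:\text{$x_1x_2$ is not an $R$-step}\})$$
contains every sequence whose first letter lies in the infinite set $\N\times\{1\}\times\{1\}$. Since $\Psi(Y_R)$ is the set of points that visit $U$ infinitely often, Theorem~\ref{negligible-thm} with $\F=\emptyset$ gives $Y_R\cong\N^\N$.

$(ii)\Rightarrow(iii)$. This is immediate.

$(iii)\Rightarrow(i)$. Let $\theta$ be such a map. For $y\in I_\N$ write $\theta(y)=(n,p,t)$, and color $y$ by three pieces of data: the value $t_1$; which of $<$, $=$, $>$ holds between $(n_1,p_1)$ and $(n_2,p_2)$; and whether $p_1\mathrel{R}p_2$. By (F1) the color is constant on some $I_B$. As $\sigma(I_B)\subseteq I_B$, for $y\in I_B$ the same data hold at every site of $\theta(y)$. In particular $t$ is constant.

The comparison is not $>$, because $\N\times\N$ is well ordered. It is not $=$, because then $\theta(\sigma(y))=\theta(y)$, contrary to injectivity. So it is $<$. Since $\theta(y)$ contains a pair that is not an $R$-step, the relation $p_1\mathrel{R}p_2$ must fail. Hence $h(y):=p_1$ is a Borel map on $I_B$ for which $h(y)\mathrel{R}h(\sigma(y))$ never holds. By (F2) we may shrink $B$ so that $h$ is continuous. Identifying $B$ with $\N$ in increasing order, we see that $R$ is not better.
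\end{proof}

\subsection{The Complexity of Conjugacy}

Let $\G$ be the space of strongly connected aperiodic graphs with vertex set $\N$ and no multiple edges. It is a $G_\delta$ subset of $\{0,1\}^{\N\times\N}$, and hence a Polish space. For $E\in\G$ we identify $E^\infty$ with its set of vertex sequences, so that the complete graph with all loops gives $\N^\N$.

\begin{theorem}\label{complete-thm}
The set $\{E\in\G:E^\infty\cong\N^\N\}$ is $\Stwo$-complete, and so is the set $\{(E,F)\in\G\times\G:E^\infty\cong F^\infty\}$. Both sets remain $\Stwo$-hard if conjugacy is replaced by Borel isomorphism commuting with $\sigma$.
\end{theorem}

\begin{proof}
A continuous shift-commuting map on $E^\infty$ is specified by a partial function from finite words to $\N$, which gives the first output letter once enough input has been read. The statement that two such functions define mutually inverse maps between $E^\infty$ and $F^\infty$ consists of a universal quantifier over $\N^\N$ followed by a Borel condition. So the existence of two such functions is a $\Stwo$ condition on $(E,F)$.

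After fixing a bijection between $\A\times\N_0$ and $\N$, the map $R\mapsto E_R$ is continuous and takes values in $\G$. By Lemma~\ref{ER-lem} and Proposition~\ref{better-prop}, the relation $R$ fails to be better exactly when $E_R^\infty$ is conjugate to $\N^\N$, and exactly when it is Borel isomorphic to $\N^\N$. The theorem follows from (F3).
\end{proof}

\begin{corollary}\label{no-invariant-cor}
Let $\approx$ be an analytic equivalence relation on a standard Borel space $Z$. There is no Borel map $\Phi:\G\to Z$ such that $E^\infty\cong F^\infty$ if and only if $\Phi(E)\approx\Phi(F)$.
\end{corollary}

\begin{proof}
Such a map would make conjugacy analytic, and a $\Stwo$-complete set is not analytic.
\end{proof}

\begin{remark}
The corollary applies to isomorphism of countable structures and to isomorphism of separable $C^*$-algebras \cite{FTT}. For the same reason, conjugacy is not equivalent to the existence of a finite or countable chain of countable matrices satisfying Borel conditions. Thus no description by state splittings or strong shift equivalence is possible. By Lemma~\ref{ER-lem}, all of this remains true if we consider only graphs whose two-sided shift is conjugate to $\N^\Z$.
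\end{remark}

\section{Compact Shifts of Finite Type and $C^*$-algebras}\label{SFT-sec}

We finish with the compact shift spaces of \cite{OTW}. For a countably infinite alphabet $\A$, the compact full shift consists of all finite and infinite sequences over $\A$, including the empty sequence $\0$. Its topology is generated by the cylinder sets and their complements, and on infinite sequences it agrees with the product topology. A conjugacy of shift spaces is a continuous bijection that commutes with $\sigma$ and preserves length.

If $\F$ is a finite set of nonempty words, then infinitely many letters appear in no word of $\F$, and the \emph{shift of finite type} $X_\F$ consists of all finite and infinite sequences containing no word of $\F$. If a graph $E$ has no sinks and infinitely many edges, its \emph{edge shift} $X_E$ consists of $E^\infty$, the finite paths of positive length that end at an infinite emitter, and $\0$ \cite[Proposition~5.12]{OTW}. Question~1 of \cite{OTW} asks whether every shift of finite type is conjugate to an edge shift, and a negative answer is conjectured there.

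\begin{theorem}\label{SFT-thm}
Let $\F$ be a finite set of nonempty words over a countably infinite alphabet $\A$.
\begin{itemize}
\item[(a)] The infinite sequences in $X_\F$ form a system conjugate to $\N^\N$.
\item[(b)] $X_\F$ is conjugate to $X_E$ for a graph $E$ with finitely many vertices, no sinks, and no sources.
\end{itemize}
\end{theorem}

\begin{proof}
Let $S$ be the finite set of letters that appear in $\F$, and let $M\geq1$ bound the lengths of the words in $\F$. Part (a) is Theorem~\ref{negligible-thm} with $U=\A^\N$.

For (b), let $u(x)$ be the longest initial segment of $x\in X_\F$ that has length at most $M$ and uses only letters of $S$. For $a\in\A$ we have $ax\in X_\F$ if and only if $a\,u(x)\in X_\F$, and in that case $u(ax)=u(a\,u(x))$. Define
$$E^0=u(X_\F),\qquad E^1=\{(a,w)\in\A\times E^0:aw\in X_\F\},$$
with $s(a,w)=u(aw)$ and $r(a,w)=w$. The set $E^0$ is finite. The empty word emits the edges $(a,w)$ with $a\notin S$, so it emits infinitely many edges to each vertex. Any other vertex $aw$ emits $(a,w)$, and emits only finitely many edges. Thus $E$ has no sinks or sources, and the empty word is its only infinite emitter.

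Let $\alpha=(x_1,w_1)(x_2,w_2)\ldots$ be an element of $X_E$, and put $\pi(\alpha)=x_1x_2\ldots$. For $i<j$ we have $w_i=u(x_{i+1}\ldots x_jw_j)$. If $\alpha$ is finite, take $j$ to be its length, so that $w_j$ is empty. If $\alpha$ is infinite, take $j=i+M$. In both cases we find that $w_i=u(\sigma^i(\pi(\alpha)))$ for every $i$. It follows that $\pi(\alpha)\in X_\F$, and that $\pi:X_E\to X_\F$ is a bijection with inverse $x\mapsto(x_i,u(\sigma^i(x)))_i$.

The map $\pi$ preserves length and commutes with $\sigma$. Each letter labels only finitely many edges, so the preimage of a cylinder set is a finite union of cylinder sets, and hence is clopen. Thus $\pi$ is continuous, and it is a conjugacy.
\end{proof}

This is consistent with \cite{GR2}, where conjugacies are required to be ``eventually finite periodic''. By part (a), the shifts $X_\F$ are all compactifications of a single dynamical system. The following example shows that they fall into infinitely many conjugacy classes.

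\begin{example}
Let $S$ have $k$ elements and let $\F=S^2$. The graph in the proof has one infinite emitter and $k$ other vertices, each of which emits a single edge, ending at the infinite emitter. By \cite{DT} we have $K_0(C^*(E))\cong\Z$, and the class of the unit is $k+1$. Conjugate edge shifts have isomorphic $C^*$-algebras \cite[Corollary~8.9]{OTW}, so different values of $k$ give nonconjugate shifts of finite type.
\end{example}

\begin{remark}
For $E\in\G$ the clopen subsets of $X_E$ form a countable Boolean algebra. Equip it with the operation $(U,V)\mapsto U\cap\sigma^{-1}(V)$, defined when $\0\notin U$. This structure is a Borel function of $E$. By Stone duality and \cite[Proposition~4.2]{OTW}, two edge shifts are conjugate exactly when their structures are isomorphic. So conjugacy of the compact shifts $X_E$ is analytic and is classified by countable structures, which by Corollary~\ref{no-invariant-cor} is impossible for their dense subsystems $E^\infty$.
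\end{remark}

\end{document}
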